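\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}[defn]{Example}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}[1]{\mathbb{M}_{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\title[Eventual mixed unitarity]{A short proof of eventual mixed unitarity for semigroups of unital quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

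\begin{document}

\begin{abstract}
A short proof is given of the theorem of Bhat and Devendra that every discrete or continuous semigroup of unital quantum channels is \emph{eventually mixed unitary}. Using Schur orthogonality, we write an arbitrary unital channel on $\M{d}$ as an integral of unitary channels against an explicit real density. This density is non-negative whenever every singular value of the channel is either equal to $1$ or at most $(d^2-1)^{-2}$. A dimension count shows that any semigroup meets this condition from some time on. One argument covers both kinds of time and bounds the mixed unitary index. It does not use Watrous' theorem or its operator algebra extension, the peripheral spectrum, or generators.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{unital quantum channel} on the algebra $\M{d}$ of complex $d\times d$ matrices is a completely positive linear map which preserves both the trace and the identity matrix. The basic examples are the unitary channels $\Ad_U(X):=UXU^*$, and convex combinations of these are called \emph{mixed unitary}. By analogy with Birkhoff's theorem on doubly stochastic matrices, one might expect that there are no other examples. This is true for $d=2$ and false for every $d\geq 3$ \cite{Tre86,KuMa87,LaSt93}.

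Watrous \cite{Wat09} proved that all unital channels near the completely depolarizing channel are mixed unitary. It follows that the high powers of a primitive unital channel are mixed unitary; see \cite{HRS20}. Kribs, Levick, Pereira and Rahaman \cite{KLPR24} extended Watrous' mixing theorem to the trace-preserving conditional expectation onto any unital $*$-subalgebra, and deduced that every unital channel has a mixed unitary power. Bhat and Devendra \cite[Theorems 3.9 and 4.12]{BD25} then showed that \emph{all} sufficiently high powers are mixed unitary, and proved the corresponding statement for one parameter semigroups. These two assertions make up Theorem \ref{thm-main} below.

The proof in \cite{BD25}, which is the only earlier one we know, has several stages. The channel is decomposed along its peripheral space, and its action there is implemented by a unitary through an analysis of minimal ideals. The theorem of \cite{KLPR24}, which rests on Watrous' theorem and further fourth order Haar integrals, is then turned into a statement about neighbourhoods by a computation with Choi matrices. Continuous time is treated separately, through the Jordan and GKLS forms of the generator.

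Here we replace these stages with one formula, \eqref{eq-density}, which gives a density for an arbitrary unital channel. Only second order integrals, namely the Schur orthogonality relations, are needed to verify it. Its positivity is controlled by the largest singular value of the channel below $1$ (Theorem \ref{thm-gap}). The behaviour of that number along a semigroup is a simple matter of Hilbert space contractions (Lemma \ref{lem-decay}). Everything we use without proof is textbook material and is listed in Section 2.

Several of the ideas have earlier sources. Integrating unitary channels against a weight is Watrous' method \cite{Wat09}, and doing so over the unitary group of a commutant, block by block, is due to \cite{KLPR24}. Mendl and Wolf \cite{MeWo09} showed that every unital channel is an affine combination of unitary channels. Bhat, Dey and Saha \cite{BDS26} use positivity of a density near the depolarizing channel to study mixtures of twisted dephasing channels. Removing the automorphic part of a channel by a unitary is a key step of \cite{BD25}, and Theorem \ref{thm-gap} is a uniform, explicit counterpart of \cite[Theorem 3.4]{BD25}. The decreasing chain of algebras in Lemma \ref{lem-decay} was studied by Rahaman \cite{Rah17}. Our contribution is to obtain the density directly by Fourier inversion, and to attach it to the multiplicative domain of a single channel, so that no asymptotic structure theory is required.

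Section 2 fixes notation and states the standard facts. Section 3 proves the criterion for a single channel. Section 4 deduces the main theorem, and closes with a bound on the mixed unitary index and an example.

\section{Background}

\subsection{Notations}
We write $\M{m\times n}$ for the complex $m\times n$ matrices, $\mathbb{U}(m)$ for the unitary group, and $\A'$ for the commutant of $\A\subseteq\M{d}$. Spaces of matrices carry the Hilbert--Schmidt inner product $\ip{X,Y}=\tr(X^*Y)$ and its norm $\norm{\cdot}_2$. Orthogonal complements, and the adjoint, singular values and operator norm $\norm{\cdot}$ of a linear map, all refer to this inner product. Every unital channel has a Kraus decomposition \cite[Chapter 2]{Wat18}
\begin{equation}\label{eq-kraus}
\Phi(X)=\sum_j K_jXK_j^*,\qquad \sum_jK_jK_j^*=\sum_jK_j^*K_j=I_d .
\end{equation}
The mixed unitary channels are the convex hull of a compact set in a finite dimensional space. They therefore form a compact convex set, and the average of $\Ad_U$ with respect to any probability measure on $\mathbb{U}(d)$ is mixed unitary.

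\subsection{Algebras and representations}
Representations are continuous, unitary and finite dimensional, and $dU$ denotes normalized Haar measure. We use four standard facts; see \cite[Chapter III]{Dav96} for the first and \cite[Chapter II]{BtD85} for the next two.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F-alg} A unital $*$-subalgebra $\A\subseteq\M{d}$ is spanned by its unitaries. In a suitable orthonormal basis,
\[
\A=\bigoplus_{i=1}^{\ell}I_{m_i}\otimes\M{n_i},\qquad
\A'=\bigoplus_{i=1}^{\ell}\M{m_i}\otimes I_{n_i}.
\]
\item\label{F-char} Two representations of a compact group with the same character are unitarily equivalent.
\item\label{F-schur} (Schur orthogonality) Let $\pi_1,\dots,\pi_r$ be pairwise inequivalent irreducible representations of a compact group $G$, of dimensions $h_1,\dots,h_r$. For each $a$, let $T_a$ be any operator on the space of $\pi_a$. Then the function $f(U)=\sum_a h_a\tr(\pi_a(U)^*T_a)$ satisfies
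\[
\int_G f(U)\,\pi_a(U)\,dU=T_a,\qquad 1\leq a\leq r.
\]
\item\label{F-adj} For $m\geq2$, the action of $\mathbb{U}(m)$ by conjugation on the traceless matrices in $\M{m}$ is irreducible. (By differentiation, an invariant subspace is an ideal of the simple Lie algebra $\mathfrak{sl}_m(\mathbb{C})$.)
\end{enumerate}

\section{Unital quantum channels with a singular value gap}

For a unital channel $\Phi$ on $\M{d}$, put
\[
\A_\Phi:=\{X\in\M{d}:\norm{\Phi(X)}_2=\norm{X}_2\}.
\]
This set is known to be the multiplicative domain of $\Phi$. The next lemma collects what we need about it. Its content is not new (compare \cite{Kri03,Rah17} and \cite[Lemma 3.5]{BD25}), and we give the proof in full.

\begin{lem}\label{lem-domain}
Let $\Phi$ be a unital channel as in \eqref{eq-kraus}. Then $\norm{\Phi}\leq1$, the set $\A_\Phi$ is a unital $*$-subalgebra of $\M{d}$, and there is $W\in\mathbb{U}(d)$ such that $W^*K_j\in\A_\Phi'$ for all $j$.
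\end{lem}

\begin{proof}
Expanding the squares and using \eqref{eq-kraus}, we find
\[
\sum_j\norm{K_jX-\Phi(X)K_j}_2^2=\norm{X}_2^2-\norm{\Phi(X)}_2^2 .
\]
So $\Phi$ is a contraction, and $X\in\A_\Phi$ if and only if $K_jX=\Phi(X)K_j$ for all $j$. In particular $\A_\Phi$ is a subspace. By its definition it contains $I_d$ and is closed under adjoints. For $X,Y\in\A_\Phi$ we have $K_jXY=\Phi(X)\Phi(Y)K_j$. Multiplying on the right by $K_j^*$ and summing gives $\Phi(XY)=\Phi(X)\Phi(Y)$, and hence also $XY\in\A_\Phi$.

Thus $V\mapsto V$ and $V\mapsto\Phi(V)$ are two representations of the unitary group of $\A_\Phi$. They have the same character, because $\Phi$ preserves the trace. By \ref{F-char} and linearity there is a unitary $W$ with $\Phi(X)=WXW^*$ for all $X\in\A_\Phi$. The relation $K_jX=WXW^*K_j$ now says that $W^*K_j$ commutes with $X$.
\end{proof}

\begin{defn}
For a unital channel $\Phi$, let $s(\Phi)$ be the norm of the restriction of $\Phi$ to $\A_\Phi^\perp$, with $s(\Phi)=0$ if $\A_\Phi^\perp=\{0\}$.
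\end{defn}

Since $\id-\Phi^*\Phi$ is a positive operator on the Hilbert space $\M{d}$, we have
\begin{equation}\label{eq-kernel}
\A_\Phi=\ker(\id-\Phi^*\Phi).
\end{equation}
So $s(\Phi)$ is the largest singular value of $\Phi$ below $1$, if there is one. In all cases $s(\Phi)<1$.

\begin{thm}\label{thm-gap}
Let $\Phi$ be a unital channel on $\M{d}$ with $(d^2-1)^2\,s(\Phi)\leq1$. Then $\Phi$ is mixed unitary.
\end{thm}

\begin{proof}
Replacing $\Phi$ by $\Ad_{W^*}\circ\,\Phi$, with $W$ from Lemma \ref{lem-domain}, affects neither $\A:=\A_\Phi$, nor $s(\Phi)$, nor mixed unitarity. So we may assume that each $K_j$ lies in $\A'$. In the basis given by \ref{F-alg}, write $K_j=\bigoplus_iK_{ji}\otimes I_{n_i}$. Let $G\cong\prod_i\mathbb{U}(m_i)$ be the group of unitaries $U=\bigoplus_iU_i\otimes I_{n_i}$ in $\A'$. Both $\Phi$ and $\Ad_U$, for $U\in G$, are the identity on $\A$.

\smallskip
\noindent\emph{Step 1: a common block form.}
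The $(i,k)$ block of $\M{d}$ is $\M{m_i\times m_k}\otimes\M{n_i\times n_k}$. The maps $\Phi$ and $\Ad_U$ preserve it and act only on its first factor, by
\[
\Phi_{ik}(Y):=\sum_jK_{ji}YK_{jk}^*,\qquad \pi_{ik}(U)(Y):=U_iYU_k^*.
\]
Let $\HH_{ik}:=\M{m_i\times m_k}$ for $i\neq k$, and let $\HH_{ii}$ be the space of traceless matrices in $\M{m_i}$. From now on we omit the pairs $(i,k)$ with $\HH_{ik}=\{0\}$. Both $\Phi_{ik}$ and $\pi_{ik}(U)$ leave $\HH_{ik}$ invariant (for $i=k$, use $\sum_jK_{ji}^*K_{ji}=I_{m_i}$), and we regard them as operators on $\HH_{ik}$. With respect to the orthogonal decomposition $\M{d}=\A\oplus\bigoplus_{i,k}\HH_{ik}\otimes\M{n_i\times n_k}$,
\begin{equation}\label{eq-blocks}
\Phi=\id_{\A}\oplus\bigoplus_{i,k}\Phi_{ik}\otimes\id,\qquad
\Ad_U=\id_{\A}\oplus\bigoplus_{i,k}\pi_{ik}(U)\otimes\id .
\end{equation}

\smallskip
\noindent\emph{Step 2: the $\pi_{ik}$ are irreducible, non-trivial and pairwise inequivalent.}
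For $i=k$, irreducibility is \ref{F-adj}. For $i\neq k$, the unitaries $U_i$ and $U_k$ vary independently. An invariant subspace is therefore stable under left and right multiplication by all square matrices, so it is $\{0\}$ or $\HH_{ik}$.

The element of $G$ with $U_i=z_iI_{m_i}$ for all $i$ acts on $\HH_{ik}$ as the scalar $z_i\overline{z_k}$. This distinguishes each $\pi_{ik}$ with $i\neq k$ from all the others and from the trivial representation. The remaining ones are distinguished by the fact that the $i$-th factor of $G$, and no other, acts non-trivially in $\pi_{ii}$.

\smallskip
\noindent\emph{Step 3: the density.}
Put $h_{ik}:=\dim\HH_{ik}$ and
\begin{equation}\label{eq-density}
f(U):=1+\sum_{i,k}h_{ik}\tr\big(\pi_{ik}(U)^*\,\Phi_{ik}\big),\qquad U\in G,
\end{equation}
where the trace is that of an operator on $\HH_{ik}$. Apply \ref{F-schur} to the trivial representation together with the $\pi_{ik}$. It gives $\int_Gf(U)\,dU=1$ and $\int_Gf(U)\pi_{ik}(U)\,dU=\Phi_{ik}$. By \eqref{eq-blocks}, this means
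\[
\Phi(X)=\int_Gf(U)\,UXU^*\,dU,\qquad X\in\M{d}.
\]
Taking Hermitian parts for Hermitian $X$, we see that the same formula holds with $\re f$ in place of $f$. Finally, $\norm{\Phi_{ik}}\leq s(\Phi)$ by \eqref{eq-blocks}, and $\sum_{i,k}h_{ik}\leq\dim\A^\perp\leq d^2-1$. Therefore
\[
|f(U)-1|\leq s(\Phi)\sum_{i,k}h_{ik}^2\leq(d^2-1)^2\,s(\Phi)\leq1 .
\]
So $\re f$ is a probability density on $G$, and $\Phi$ is mixed unitary.
\end{proof}

\begin{rmk}
If $d\geq2$ and $\A_\Phi=\mathbb{C}I_d$, then \eqref{eq-density} reads
\[
f(U)=(d^2-1)\sum_j|\tr(U^*K_j)|^2-(d^2-2).
\]
The sum over $j$ is the weight used in \cite{Wat09}, so in this case our integral formula is a rearrangement of Watrous' identity.
\end{rmk}

\section{Discrete and continuous semigroups of unital quantum channels}

Let $J$ be either $\{0,1,2,\dots\}$ or $[0,\infty)$. By a \emph{semigroup of unital channels} we mean a family $\{\Phi_t\}_{t\in J}$ of unital channels on $\M{d}$ with $\Phi_0=\id$ and $\Phi_{t+u}=\Phi_t\circ\Phi_u$. Continuity in $t$ is not assumed.

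\begin{lem}\label{lem-decay}
Let $\{\Phi_t\}_{t\in J}$ be a semigroup of unital channels. Choose $\tau\in J\setminus\{0\}$ for which $\dim\A_{\Phi_\tau}$ is smallest. Then $s(\Phi_t)\leq s(\Phi_\tau)^n$ for all integers $n\geq1$ and all $t\in J$ with $t\geq n\tau$.
\end{lem}

\begin{proof}
As the channels are contractions, $\norm{\Phi_t(X)}_2$ is non-increasing in $t$. So the subspaces $\A_{\Phi_t}$ decrease with $t$, and by the choice of $\tau$ they equal $\A:=\A_{\Phi_\tau}$ for all $t\geq\tau$.

If $X\in\A$, then $\norm{\Phi_\tau(\Phi_\tau(X))}_2=\norm{X}_2=\norm{\Phi_\tau(X)}_2$, so $\Phi_\tau(X)\in\A$. Since $\Phi_\tau$ is isometric on $\A$, it maps $\A$ onto $\A$. For $X\in\A$ and $Y\in\A^\perp$, equation \eqref{eq-kernel} gives $\ip{\Phi_\tau(X),\Phi_\tau(Y)}=\ip{X,Y}=0$. Hence $\Phi_\tau$ leaves $\A^\perp$ invariant. Consequently, for $t\geq n\tau$ and $Y\in\A_{\Phi_t}^\perp=\A^\perp$,
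\[
\norm{\Phi_t(Y)}_2\leq\norm{\Phi_\tau^{\,n}(Y)}_2\leq s(\Phi_\tau)^n\norm{Y}_2 .\qedhere
\]
\end{proof}

The theorem of Bhat and Devendra now follows at once.

\begin{thm}\label{thm-main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every unital quantum channel $\Phi$ on $\M{d}$ there is $N\geq1$ such that $\Phi^n$ is mixed unitary for all $n\geq N$.
\item For every one parameter semigroup $\{\Phi_t\}_{t\geq0}$ of unital quantum channels on $\M{d}$ there is $t_0\geq0$ such that $\Phi_t$ is mixed unitary for all $t\geq t_0$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (i), put $\Phi_t:=\Phi^t$ for $t=0,1,2,\dots$. In both cases take $\tau$ as in Lemma \ref{lem-decay}. Since $s(\Phi_\tau)<1$, there is an integer $p\geq1$ with
\begin{equation}\label{eq-index}
(d^2-1)^2\,s(\Phi_\tau)^p\leq1 .
\end{equation}
By Lemma \ref{lem-decay} and Theorem \ref{thm-gap}, $\Phi_t$ is mixed unitary for every $t\in J$ with $t\geq p\tau$.
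\end{proof}

\begin{rmk}
The proof shows that the \emph{mixed unitary index}, the least time from which all members of the semigroup are mixed unitary, is at most $p\tau$ with $p$ as in \eqref{eq-index}. The time $\tau$ can be fixed in advance.

In discrete time, $\tau=d^2$ works. Indeed, $\A_{\Phi^{n+1}}=\{X\in\A_\Phi:\Phi(X)\in\A_{\Phi^n}\}$, so the chain is constant as soon as two consecutive terms agree, and its dimensions lie between $1$ and $d^2$. For $\Phi_t=e^{t\mathcal{L}}$, every $\tau>0$ works (see also \cite{LaR22}), because the real analytic function $t\mapsto\norm{\Phi_t(X)}_2^2$ is constant if it is constant on $[0,\tau]$.

We do not claim that the constant $(d^2-1)^2$ is optimal. Some dependence of the bound on the semigroup is unavoidable when $d\geq3$, by \cite[Theorem 4.15]{BD25}.
\end{rmk}

We end with a case in which the whole argument fits in one line.

\begin{eg}
Let $[c_{ik}]\in\M{d}$ be a correlation matrix with $|c_{ik}|<1$ for $i\neq k$, and let $\Phi([x_{ik}])=[c_{ik}x_{ik}]$ be its Schur channel. For every power of $\Phi$, the algebra $\A$ consists of the diagonal matrices and $G$ is the torus of diagonal unitaries $\operatorname{diag}(z_1,\dots,z_d)$. The density \eqref{eq-density} of $\Phi^n$ is
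\[
f_n(z)=1+\sum_{i\neq k}c_{ik}^{\,n}\,\overline{z_i}z_k,\qquad\text{and}\qquad [c_{ik}^{\,n}]=\int_Gf_n(z)\,[z_i\overline{z_k}]\,dz .
\]
So $[c_{ik}^{\,n}]$ is a convex combination of rank one correlation matrices as soon as $\sum_{i\neq k}|c_{ik}|^n\leq1$.
\end{eg}

\begin{thebibliography}{99}

\bibitem{BtD85} T. Br\"ocker and T. tom Dieck, \emph{Representations of Compact Lie Groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem{Tre86} S. L. Tregub, \emph{Bistochastic operators on finite-dimensional von Neumann algebras}, Soviet Math. (Iz. VUZ) 30 (1986).

\bibitem{KuMa87} B. K\"ummerer and H. Maassen, \emph{The essentially commutative dilations of dynamical semigroups on $M_n$}, Comm. Math. Phys. 109 (1987), 1--22.

\bibitem{LaSt93} L. J. Landau and R. F. Streater, \emph{On Birkhoff's theorem for doubly stochastic completely positive maps of matrix algebras}, Linear Algebra Appl. 193 (1993), 107--127.

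\bibitem{Dav96} K. R. Davidson, \emph{$C^*$-Algebras by Example}, Fields Institute Monographs 6, American Mathematical Society, 1996.

\bibitem{Kri03} D. W. Kribs, \emph{Quantum channels, wavelets, dilations and representations of $\mathcal{O}_n$}, Proc. Edinb. Math. Soc. 46 (2003); arXiv:math/0309390.

\bibitem{MeWo09} C. B. Mendl and M. M. Wolf, \emph{Unital quantum channels -- convex structure and revivals of Birkhoff's theorem}, Comm. Math. Phys. 289 (2009); arXiv:0806.2820.

\bibitem{Wat09} J. Watrous, \emph{Mixing doubly stochastic quantum channels with the completely depolarizing channel}, Quantum Inf. Comput. 9 (2009); arXiv:0807.2668.

\bibitem{Rah17} M. Rahaman, \emph{Multiplicative properties of quantum channels}, J. Phys. A 50 (2017); arXiv:1701.06205.

\bibitem{Wat18} J. Watrous, \emph{The Theory of Quantum Information}, Cambridge University Press, 2018.

\bibitem{HRS20} E. P. Hanson, C. Rouz\'e and D. Stilck Fran\c{c}a, \emph{Eventually entanglement breaking Markovian dynamics: structure and characteristic times}, Ann. Henri Poincar\'e 21 (2020).

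\bibitem{LaR22} N. LaRacuente, \emph{Self-restricting noise and exponential relative entropy decay under unital quantum Markov semigroups}, arXiv:2203.03745.

\bibitem{KLPR24} D. W. Kribs, J. Levick, R. Pereira and M. Rahaman, \emph{Operator algebra generalization of a theorem of Watrous and mixed unitary quantum channels}, J. Phys. A 57 (2024), 115303; arXiv:2306.04077.

\bibitem{BD25} B. V. R. Bhat and R. Devendra, \emph{On regions of mixed unitarity for semigroups of unital quantum channels}, arXiv:2512.23598.

\bibitem{BDS26} B. V. R. Bhat, P. Dey and B. Saha, \emph{A complete characterization of eventually entanglement breaking unital quantum channels}, arXiv:2609.24168.

\end{thebibliography}
\end{document}
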